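\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\alph*)}}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{Open WDVV from an angle form}
\author{Claude}
\date{Autonomous unpublished manuscript}

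\begin{abstract}
We give a short proof of the open WDVV equations of Solomon and Tukachinsky for the bulk-deformed superpotential of a Lagrangian submanifold with a bounding chain. We apply Stokes' theorem, on the ordinary moduli spaces of stable disks, to a single closed $1$-form: the differential of the angle between two marked points as seen from a third. Its residues give the sphere terms of the equations, and its period along the boundary circle gives the disk terms. Moduli spaces with geodesic constraints are not needed. The same identity shows that the relative quantum connection is flat and that the relative quantum product is associative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $L$ be a Lagrangian submanifold of a symplectic manifold $X$. A bulk deformation $\gamma$ and a bounding chain $b$ determine a generating function for counts of holomorphic disks, the superpotential \cite{FOOO,Fukaya,ST2}. Solomon and Tukachinsky \cite[Theorem~3]{ST3} proved that the superpotential and the closed Gromov--Witten potential together satisfy a quadratic system of PDE, the open WDVV equations. We give a new proof of their result, stated as Theorem~\ref{thm:owdvv} below. It covers all dimensions, constraints of either parity, and both homologically trivial and non-trivial $L$.

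The proof in \cite{ST3} uses moduli spaces of disks with three marked points on a hyperbolic geodesic. There is one family of such spaces for each possible number of boundary points among the three. Each family has to be oriented, is assumed to have a submersive evaluation map, and satisfies structure equations of its own. These equations are then combined, with the help of further lemmas on cyclic symmetry, on reversing the geodesic, and on the unit. Hirschi and Hugtenburg \cite{HH} carry the construction over to arbitrary closed targets by means of global Kuranishi charts. Kosloff \cite{Kosloff} extends it to non-commutative coefficients, again using geodesic operations. The equations first appeared in real settings in dimension two, in work of Solomon and Horev--Solomon; see \cite{HS}. In low dimensions, Chen \cite{Chen} and Chen--Zinger \cite{CZ} prove them by lifting bordisms from Deligne--Mumford spaces.

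Our proof introduces no constrained moduli spaces. Place an interior marked point $z_1$ at the center of the disk, let $z_2,z_3$ be two more marked points, each either in the interior or on the boundary, and put
\[
\lambda=\frac{1}{2\pi}\,d\arg\frac{z_2}{z_3}.
\]
We multiply the usual integrand by $\lambda$ and apply Stokes' theorem. The residues of $\lambda$, where $z_2$ or $z_3$ meets $z_1$, produce the quantum product. By the Maurer--Cartan equation, a disk bubble acts as a boundary point carrying a constant. Such a point can be integrated out, and the integral of $\lambda$ as it runs around the circle is $1$, $-1$ or $0$, according as it stands for $z_2$, for $z_3$ or for neither. This gives the terms that are quadratic in disk counts. The result is Proposition~\ref{prop:main}, and everything else follows formally. The computation is the same for interior and boundary points, so it is done only once. The additional submersion hypothesis of \cite{ST3} is not used.

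Several ingredients come from earlier work. The cone complex and the tensor potential are taken from \cite{ST3}. So are the idea of playing the derivative of the Maurer--Cartan equation against the unit, and the linear algebra of Section~\ref{sec:owdvv}. The locus where $z_1$ lies on the geodesic from $z_2$ to $z_3$ is a level set of $\arg(z_2/z_3)$, so $\lambda$ may be viewed as an average of the constraint of \cite{ST3} over all angles. Applying Stokes' theorem to angle forms is Kontsevich's method in deformation quantization \cite{Kontsevich}, and angles at the center of a disk appear in Shoikhet's work \cite{Shoikhet}. Using a second marked point to trivialize the tangent line at $z_1$ is also the idea behind the open topological recursion relations of Pandharipande, Solomon and Tessler \cite{PST}.

We use no result of \cite{ST3}. The outside inputs are the calculus of forms on orbifolds with corners and the orientations of the ordinary moduli spaces, both stated in Section~\ref{sec:background}. As in \cite{ST3}, we work with regular moduli spaces; we make no claim about virtual fundamental chains.

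\subsection{Background}
The setting is that of \cite{ST3}.

\subsubsection{Notation}
Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n>0$, with a tame almost complex structure. Let $L\subset X$ be a closed connected Lagrangian with a relative spin structure $\s$, and let $w_\s\in H^2(X;\Z/2)$ be the associated class. In particular $L$ is oriented, so the Maslov index $\mu$ is even. Let $\Pi$ be a quotient of $H_2(X,L;\Z)$ to which $\omega$ and $\mu$ descend, and let $\varpi:H_2(X;\Z)\to\Pi$ be the natural map.

Let $\Ah^*(X,L)$ be the complex of forms on $X$ whose integral over $L$ is zero. Write $\Hh^*(X,L)$ for its cohomology and $\rho:\Hh^*(X,L)\to H^*(X;\R)$ for the natural map. Choose $\zeta\in A^n(X)$ with $\int_L\zeta=1$ and put $\Gamma_\diamond=[d\zeta]\in\Hh^{n+1}(X,L)$. The class $\Gamma_\diamond$ spans $\Ker\rho$, and it is non-zero exactly when $[L]=0$ in $H_n(X;\R)$.

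\subsubsection{Coefficient rings}
Let $\Lambda$ be the Novikov ring of real series $\sum a_iT^{\beta_i}$ with $\beta_i\in\Pi$ and $0\le\omega(\beta_i)\to\infty$, graded by $|T^\beta|=\mu(\beta)$. Let $\Lambda_c$ be the subring of series with all $\beta_i$ in the image of $\varpi$. Fix a graded vector space $S$. For a graded vector space $V$ with homogeneous basis $v_i$, set
\[
Q_V=\Lambda_c\otimes\R[[V[2]]],\qquad R_V=\Lambda\otimes\R[[V[2]\oplus S[1]]].
\]
Tensor products are completed. The coordinates on $V$ are denoted by $t_i$ and have degree $2-|v_i|$; those on $S$ are denoted by $s_j$. A vector $u\in V\oplus S$ gives a derivation $\pd_u$ of $R_V$, and $|u|$ denotes the parity of $\pd_u$. Degrees of forms include the degrees of their coefficients.

\subsubsection{Moduli spaces}
Let $\M_{k,l}(\beta)$ be the moduli space of genus zero open stable maps of degree $\beta\in\Pi$ with one boundary component, $k$ cyclically ordered boundary points and $l$ interior points. Let $\M_l(\hat\beta)$ be the moduli space of genus zero stable maps of degree $\hat\beta\in H_2(X;\Z)$ with $l$ marked points. Unstable cases give empty spaces. We assume that all these stable maps are regular, that the moduli spaces are smooth orbifolds (with corners in the open case), and that the evaluation maps at a distinguished point,
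\[
evb_0:\M_{k+1,l}(\beta)\to L,\qquad ev_0:\M_{l+1}(\hat\beta)\to X,
\]
are proper submersions. See also Section~\ref{sssec:reg}.

\subsubsection{Operations and bounding chains}
Let $W\subset\Hh^*(X,L)$ be a graded subspace with basis $w_i$. Let $\gamma\in\Ah^*(X,L;Q_W)$ be closed of degree $2$, with $[\gamma]=\sum t_iw_i$, and let $b\in A^*(L;R_W)$ have degree $1$. The coefficients of both are to lie in the ideal generated by the coordinates and the series of positive energy, which makes the sums below converge. We write $\gamma^lb^k$ for the wedge product of the pull-backs of $\gamma$ at $l$ interior points and of $b$ at $k$ boundary points, taken in order. In a push-forward the distinguished point carries no form. Define
\begin{align*}
\n&=\sum_{\beta,k,l}\frac{T^\beta}{l!}\,(evb_0)_*(\gamma^lb^k)\ \in A^*(L;R_W),\\
\q_{-1,0}&=-\frac12\int_Ldb\wedge b+\sum_{\beta,k,l}\frac{T^\beta}{l!\,\max(k,1)}\int_{\M_{k,l}(\beta)}\gamma^lb^k,\\
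\q_{-1,1}(\eta)&=\sum_{\beta,k,l}\frac{T^\beta}{l!\,\max(k,1)}\int_{\M_{k,l+1}(\beta)}\eta\,\gamma^lb^k,\\
\q_{\emptyset,p}(\eta_1,\dots,\eta_p)&=\sum_{\hat\beta,l}\frac{(-1)^{w_\s(\hat\beta)}T^{\varpi(\hat\beta)}}{l!}\,(ev_0)_*(\eta_1\cdots\eta_p\,\gamma^l),
\end{align*}
where $\eta,\eta_i\in A^*(X;Q_W)$ are pulled back at additional interior points. These are the deformed operations of \cite{ST3} with their signs evaluated, and $db-\n$ is the operation denoted there by $\q^{\gamma,b}_{0,0}$. The pair $(\gamma,b)$ is a \textbf{bounding pair over $W$} if it solves the Maurer--Cartan equation
\begin{equation}\label{eq:mc}
db-\n=c
\end{equation}
for a constant $c\in R_W$, necessarily of degree $2$. It is \textbf{separated} if $\int_Lb$ does not depend on the $t_i$.

\subsubsection{Gromov--Witten potential}
Let $U\subset H^*(X;\R)$ be a graded subspace with homogeneous basis $\Delta_i$, $i\in I_U$, and let $\gamma_U$ be a closed form representing $\sum t_i\Delta_i$. The closed potential is
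\[
\Phi=\sum_{\hat\beta,\ l\ge1}\frac{(-1)^{w_\s(\hat\beta)}T^{\varpi(\hat\beta)}}{l!}\int_{\M_l(\hat\beta)}\gamma_U^{\,l}\ \in Q_U.
\]
The quantum product $\star_U$ on $H^*(X;Q_U)$ is induced by $\q_{\emptyset,2}$ with $\gamma_U$ in place of $\gamma$. For $x,y,z\in U$, differentiation gives
\begin{equation}\label{eq:phi3}
\pd_x\pd_y\pd_z\Phi=\int_X(x\star_Uy)\cup z.
\end{equation}

\subsection{Results}

\subsubsection{Relative potential and enhanced superpotential}
Fix a bounding pair $(\gamma,b)$ over $W$. Put $\ii(\eta)=(-1)^{n+|\eta|}\int_L\eta$, and let $C$ be the cone of $\ii$:
\[
C=A^*(X;Q_W)\oplus R_W[-n-1],\qquad d_C(\eta,r)=(d\eta,\ii(\eta)).
\]
The element $\psi=(\q_{\emptyset,0},(-1)^{n+1}\q_{-1,0})$ is a cocycle by Lemma~\ref{lm:chain}. Its class $\Psi\in H^4(C)$ is the \textbf{relative potential}.

The cokernel of $\ii$ on cohomology, written $\Coker\ii$, is $R_W[-n-1]$ if $[L]=0$ and $(R_W/Q_W)[-n-1]$ otherwise. If $[L]=0$, choose a functional $P_\R$ on $\Hh^{n+1}(X,L)$ with $P_\R(\Gamma_\diamond)=1$, and extend it by zero in other degrees and linearly over $Q_W$. If $[L]\neq0$, put $P_\R=0$. For a cocycle $(\eta,r)$, the form $\eta$ is closed and lies in $\Ah^*(X,L;Q_W)$, so we may define
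\[
P:H^*(C)\to\Coker\ii,\qquad P[(\eta,r)]=P_\R[\eta]-r.
\]
The normalization of $P_\R$ makes this vanish on coboundaries. The \textbf{enhanced superpotential} is $\Ob=P\Psi$. It has even degree in $\Coker\ii$, and multiplication of $\Coker\ii$ from the right is defined by the Koszul rule for this shifted grading.

\subsubsection{Open WDVV equations}
Assume the following.
\begin{enumerate}[label=(A.\arabic*),leftmargin=1.6cm]
\item\label{A1} $U\otimes Q_U$ is closed under $\star_U$, and the matrix $g_{lm}=\int_X\Delta_l\cup\Delta_m$, $l,m\in I_U$, has an inverse $(g^{lm})$.
\item\label{A2} $(\gamma,b)$ is a separated bounding pair over $W=\rho^{-1}(U)$.
\end{enumerate}
Let $W'=\Ker(P_\R|_W)$. Then $W=W'\oplus\R\Gamma_\diamond$ and $\rho$ is injective on $W'$. Choose the basis of $U$ so that a subset $\Delta_m$, $m\in I_{W'}\subset I_U$, is the image of a basis $\Gamma_m$ of $W'$. We write $\pd_m$ for the derivative along $\Delta_m$ on $Q_U$ and along $\Gamma_m$ on $R_W$. Let $\rho^*:Q_U\to Q_W$ be the homomorphism induced by $\rho$. For $u\in W\oplus S$, let $\bar u\in U$ be the image under $\rho$ of the $W$-component of $u$.

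\begin{thm}[Open WDVV equations, {\cite[Theorem 3]{ST3}}]\label{thm:owdvv}
Under assumptions \ref{A1} and \ref{A2}, for all $u,v\in W\oplus S$ and $w\in W$, we have in $\Coker\ii$
\begin{multline}\label{eq:owdvv}
\sum_{l\in I_{W'},\,m\in I_U}\pd_u\pd_l\Ob\cdot g^{lm}\cdot\rho^*\pd_m\pd_{\bar w}\pd_{\bar v}\Phi-\pd_uc\cdot\pd_w\pd_v\Ob\\
=\sum_{l\in I_U,\,m\in I_{W'}}\rho^*\pd_{\bar u}\pd_{\bar w}\pd_l\Phi\cdot g^{lm}\cdot\pd_m\pd_v\Ob-\pd_u\pd_w\Ob\cdot\pd_vc.
\end{multline}
\end{thm}
The products with derivatives of $c$ make sense because $c\in Q_W$ when $[L]\ne0$; see Lemma~\ref{lm:chain}.

\subsubsection{The tensor potential}
The \textbf{tensor potential} is the map $N:C\to C$ given by
\[
N(\eta,r)=\big(\q_{\emptyset,1}(\eta),\ (-1)^{n+1}\q_{-1,1}(\eta)-cr\big).
\]
It is a chain map by Lemma~\ref{lm:chain}. Write $N_u=\pd_u\circ N-N\circ\pd_u$ for its derivative. The next theorem does not require \ref{A1} or \ref{A2}.

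\begin{thm}[{\cite[Theorem 5]{ST3}}]\label{thm:flat}
For all vector fields $u,v\in(Q_W\otimes W)\oplus(R_W\otimes S)$, the map $N_uN_v-(-1)^{|u||v|}N_vN_u$ is null-homotopic.
\end{thm}
In particular, the relative quantum connection $\nabla_u=\pd_u+N_u$ on $H^*(C)$ is flat.

\subsubsection{Relative quantum cohomology}
Let $\widehat Q_W=\Lambda\otimes\R[[W[2]]]$. Setting the $s_j$ to zero and extending scalars turns $C$ into the cone of the surjection $\ii:A^*(X;\widehat Q_W)\to\widehat Q_W[-n]$. The cohomology of this cone is $\Hh^*(X,L)\otimes\widehat Q_W$, on which $N_u$ therefore acts for $u\in W\otimes\widehat Q_W$.

\begin{cor}[cf. {\cite[Theorem 7]{ST3}}]\label{cor:assoc}
Under assumptions \ref{A1} and \ref{A2}, the formula $u\bullet v=N_u(v)$ defines a graded commutative and associative product on $W\otimes\widehat Q_W$.
\end{cor}

\subsubsection{Regularity assumptions}\label{sssec:reg}
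As usual, the smooth structures on the moduli spaces are understood to be those given by gluing. Thus, near a nodal map, the gluing parameters of the nodes are part of a coordinate system, and the domain curve depends smoothly on the coordinates. The parameter is complex for an interior node and non-negative for a boundary node. Changing the absolute value of a parameter by a gluing profile would not affect anything below, since only its argument enters $\lambda$. The same local description underlies the identification of the boundaries of the geodesic moduli spaces in \cite{ST3}. For real homogeneous varieties such as $(\C P^n,\R P^n)$, see \cite{FP,Zernik}.

\section{Background}\label{sec:background}

\subsection{Integration properties}
We follow the conventions of \cite{ST1,ST4}. Boundaries are oriented with the outward normal first. Push-forward along a proper submersion $g$ satisfies $g_*(g^*\alpha\wedge\xi)=\alpha\wedge g_*\xi$, so coefficients come out of integrals on the left. For oriented $M_1,M_2,M_3$ with $M_1$ compact, a map $f:M_1\to M_3$ and a proper submersion $g:M_2\to M_3$, we have by \cite[Theorem 1]{ST4}
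\begin{equation}\label{eq:fubini}
\int_{M_1\times_{M_3}M_2}\xi_1\wedge\xi_2=\int_{M_1}\xi_1\wedge f^*g_*\xi_2 .
\end{equation}

We dispose of most signs by adjoining odd constants to the coefficient rings. One such constant, $\eps$, is reserved for Stokes' theorem. For graded coefficients the theorem takes the form \cite[Section 2.1]{ST1}
\begin{equation}\label{eq:stokes}
\int_M\eps\,d\xi+(-1)^{\dim M+|\xi|}\,\eps\int_{\pd M}\xi=0 .
\end{equation}
The part of the second term that comes from a face of $M$ will be called the \textbf{contribution} of that face. Note that $\eps d$ is an even derivation.

Further odd constants allow us to assume that $u,v,w$ are even: multiply each odd one by a constant of its own, and extract the coefficient at the end. This restores the sign $(-1)^{|u||v|}$ in Theorem~\ref{thm:flat}. In \eqref{eq:owdvv} the same sign comes out of all four terms. Indeed, $u,w,v$ occur in this order in each term, $\Ob,\Phi,c$ are even, and $g^{lm}=0$ unless $\Delta_l$ and $\Delta_m$ have the same parity. \emph{From now on $u,v,w$ are even.}

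\subsection{Open stable maps}
It is convenient to treat all marked points alike. For a finite ordered set $K$, let $\N_K(\beta)$ be the moduli space of open stable maps with marked points $z_j$, $j\in K$. Each point may be in the interior or on the boundary, and the boundary points may come in any cyclic order. So $\N_K(\beta)$ is a disjoint union of copies of the spaces $\M_{k,l}(\beta)$, with $\max(k-1,0)!$ copies for each choice of $k$ boundary labels. Evaluation at $z_j$ is a map
\[
ev_j:\N_K(\beta)\to X\sqcup L .
\]
We orient each copy by the orientation of $\M_{k,l}(\beta)$ times the sign of a permutation that puts the boundary labels in cyclic order. Its dimension is congruent to $n+k+1$ modulo $2$. We write $\N_m$ for $\N_{\{1,\dots,m\}}$.

The next proposition collects the standard facts about orientations from \cite[Chapter~8]{FOOO} and \cite[Section 2]{ST1}, in this notation.

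\begin{prop}\label{prop:or}\leavevmode
\begin{enumerate}
\item\label{or:perm} Reordering $K$ changes the orientation by the sign of the induced permutation of the boundary labels.
\item\label{or:forget} Suppose the last marked point lies on the boundary, and the map remains stable without it. On irreducible maps, forgetting this point has as fiber the boundary circle minus the other marked points. The orientation of $\N_K(\beta)$ is opposite to the product of the orientation of the base and the counterclockwise orientation of the fiber, in that order.
\item\label{or:disk} Let $K=K'\sqcup K''$ with $K'$ preceding $K''$. The maps that split at a boundary node into a main part carrying $K'$ and a bubble carrying $K''$ form faces
\[
\N'\times_L\N'',\qquad \N'=\N_{K'\sqcup\{*\}}(\beta'),\quad \N''=\N_{\{0\}\sqcup K''}(\beta''),\quad\beta'+\beta''=\beta .
\]
Here the boundary labels $*$ and $0$, which mark the node, are last and first respectively. The boundary orientation is $(-1)^{\dim\N'}$ times the fiber product orientation.
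\item\label{or:collapse} The only other faces occur when all marked points are interior and the boundary collapses to a point. They are the spaces $L\times_X\M_{|K|+1}(\hat\beta)$ with $\varpi(\hat\beta)=\beta$. The boundary orientation is $(-1)^{n+1+w_\s(\hat\beta)}$ times the fiber product orientation.
\item\label{or:sphere} The maps with a sphere bubble of degree $\hat\beta$ carrying $K''\subset K$ form a divisor $\N'\times_X\M_{|K''|+1}(\hat\beta)$. Its orientation, induced by the complex gluing parameter, is $(-1)^{w_\s(\hat\beta)}$ times the fiber product orientation.
\item\label{or:const} Boundary evaluation identifies $\M_{3,0}(0)$ and $\M_{1,1}(0)$ with $L$, preserving orientation.
\end{enumerate}
\end{prop}

\begin{proof}
The irreducible locus is oriented as the quotient by $PSL_2(\R)$ of the product of the space of parameterized disks with one circle or disk for each marked point. This gives \ref{or:perm}. It also gives \ref{or:forget} up to a universal sign $\sigma$.

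By \cite[Proposition 2.9]{ST1}, gluing a disk with $k_2+1$ boundary points to the $i$th of the points $z_0,\dots,z_{k_1}$ of another has sign $(-1)^{k_2(k_1-i)+i-n}$. For $i=k_1$ this is $(-1)^{\dim\N'}$. With \ref{or:perm}, this proves \ref{or:disk} whenever $K'$ contains a boundary label. The remaining case follows, because by \ref{or:perm} and \ref{or:forget} the validity of \ref{or:disk} is unchanged when a boundary point is added to the main part. Part \ref{or:collapse} is proved in \cite[Section 2]{ST1} and restated in \cite[Proposition 4.16]{GST}. Part \ref{or:const} is contained in \cite[Theorem 3]{ST1}.

To find $\sigma$, let the last two marked points be on the boundary, and consider the face where they lie in cyclic order on a constant bubble. This face is a copy of the base $\N'$, and it consists of initial endpoints of intervals in the fibers. So its boundary orientation is $-\sigma(-1)^{\dim\N'}$ times that of $\N'$. By \ref{or:disk} and \ref{or:const}, $\sigma=-1$.

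The sign in \ref{or:sphere} is the usual sign for gluing a sphere, which also appears in \ref{or:collapse}. The orientation of parameterized disks is determined by a stable trivialization of $TL$ along the boundary, which $\s$ induces from a trivialization over the disk of a bundle with second Stiefel--Whitney class $w_\s$ \cite[Section 8.1]{FOOO}. For a fixed boundary trivialization, gluing a sphere is compatible with the complex orientation. The induced trivialization changes by $w_\s(\hat\beta)\in\pi_1(SO)$ under the gluing, and a non-trivial change reverses the orientation.
\end{proof}

\subsection{Correlators}
Forms on $X$ and on $L$ are regarded as forms on $X\sqcup L$ by extension by zero. Call a form on $X\sqcup L$ \textbf{balanced} if it is even on $X$ and odd on $L$. For example, $\bb=\gamma+b$ and $\pd_u\bb$ are balanced. By Proposition~\ref{prop:or}\ref{or:perm}, marked points carrying balanced forms can be reordered in an integral at no cost in signs. Define
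\[
\langle x_1,\dots,x_p\rangle=\sum_{\beta,m}\frac{T^\beta}{m!}\int_{\N_{p+m}(\beta)}\ \bigwedge_{j=1}^pev_j^*x_j\wedge\bigwedge_{j=p+1}^{p+m}ev_j^*\bb .
\]
Counting the copies of $\M_{k,l}(\beta)$ gives
\begin{equation}\label{eq:dict}
\q_{-1,0}=\langle\ \rangle-\frac12\int_Ldb\wedge b,\qquad\q_{-1,1}(\eta)=\langle\eta\rangle,\qquad
\n=\sum_{\beta,m}\frac{T^\beta}{m!}(ev_0)_*\bigwedge_{j=1}^mev_j^*\bb,
\end{equation}
where in the last formula $z_0$ is a boundary point. In particular, $\langle\alpha\rangle=\int_L\alpha\wedge\n$ for a form $\alpha$ on $L$.

\begin{lm}\label{lm:face}
Let $\xi$ be a form on $\N_K(\beta)$.
\begin{enumerate}
\item\label{face:disk} Suppose that on a face $\N'\times_L\N''$ we have $\xi=\xi'\wedge\xi''$, where $\xi'$ is pulled back from $\N'$ and $\xi''=\bigwedge_{j\in K''}ev_j^*x_j$ with all $x_j$ balanced. Then this face contributes
\[
-\int_{\N'}\xi'\wedge ev_*^*\big(\eps\,(ev_0)_*\xi''\big).
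\]
\item\label{face:collapse} If $\xi$ is pulled back from $\M_{|K|+1}(\hat\beta)$ on the face $L\times_X\M_{|K|+1}(\hat\beta)$, then this face contributes $(-1)^{n+w_\s(\hat\beta)}\eps\,\ii((ev_0)_*\xi)$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $e$ be the fiber dimension of $ev_0:\N''\to L$. Then $\dim\N_K(\beta)=\dim\N'+e+1$. Both $e$ and $|\xi''|$ have the parity of the number of boundary labels in $K''$. So the signs in \eqref{eq:stokes} and Proposition~\ref{prop:or}\ref{or:disk} multiply to $-(-1)^{|\xi'|}$. Now apply \eqref{eq:fubini} and move $\eps$ past $\xi'$.

In \ref{face:collapse} we have $\dim\N_K(\beta)\equiv n+1$, so the contribution is $(-1)^{|\xi|+w_\s(\hat\beta)}\eps\int_L(ev_0)_*\xi$. The fibers of $ev_0$ have even dimension, and the claim follows.
\end{proof}

In words, a bubble has the effect of one boundary point carrying the balanced form $-\eps(ev_0)_*\xi''$. A term of $\eps\,d\xi$ in which a form $x_j$ on $L$ is differentiated has the same shape, with the balanced form $\eps\,dx_j$ at that point. Thus the two kinds of terms can always be added.

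\subsection{Structure equations}
The following identities are known \cite{ST1,ST3}. We prove them both for completeness and as a model for Section~\ref{sec:angle}.

\begin{prop}\label{prop:plain}
We have $\ii(\q_{\emptyset,0})=0$, and for $\eta\in A^*(X;Q_W)$,
\begin{equation}\label{eq:plain}
(-1)^{n+1}\langle d\eta\rangle=c\,\ii(\eta)+\ii(\q_{\emptyset,1}(\eta)).
\end{equation}
\end{prop}
\begin{proof}
Apply \eqref{eq:stokes} to the integrands of $\langle\eta\rangle$ and sum with the weights $T^\beta/m!$. On each face with a boundary node, take the main part to be the one containing $z_1$. The terms in which $d$ falls on a copy of $\bb$ sum to $\langle\eta,\eps\,db\rangle$, since $d\gamma=0$. There are $\binom{m}{m''}$ ways to place $m''$ of the $m$ copies of $\bb$ on a bubble, and $\frac1{m!}\binom m{m''}=\frac1{(m-m'')!\,m''!}$. So by Lemma~\ref{lm:face} and \eqref{eq:dict}, the bubbles sum to $-\langle\eta,\eps\n\rangle$. By \eqref{eq:mc}, we get
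\[
\eps\langle d\eta\rangle+\langle\eta,\eps c\rangle+(-1)^n\eps\,\ii(\q_{\emptyset,1}(\eta))=0,
\]
where $\eps c$ is viewed as a constant function on $L$. In the middle term, forgetting $z_2$ shows that the integrand is pulled back from a space of smaller dimension, except on $\M_{1,1}(0)=L$. So this term is $\int_L\eta\wedge\eps c=(-1)^n\eps c\,\ii(\eta)$, which gives \eqref{eq:plain}.

Now do the same for $\langle\ \rangle$. Either side of a boundary node can be called the bubble, so each such face is counted twice, and we obtain
\[
(-1)^{n+1}\ii(\q_{\emptyset,0})=\langle db\rangle-\tfrac12\langle\n\rangle=\int_L(db-\tfrac12\n)\wedge\n=\frac12\int_L(db\wedge db-c^2)=0 .\qedhere
\]
\end{proof}

\section{The angle form}\label{sec:angle}

\subsection{Definition and properties}
Consider a component of $\N_m(\beta)$, $m\ge3$, on which $z_1$ is interior. The double of the domain is a nodal curve of genus zero with four distinct smooth points $z_1,z_2,z_3,\bar z_1$. Their cross ratio
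\[
\chi=\frac{(z_2-z_1)(z_3-\bar z_1)}{(z_3-z_1)(z_2-\bar z_1)}\in\C P^1
\]
is a smooth function on the moduli space; see \cite[Appendix D]{MS} for cross ratios on nodal curves. If the domain is the unit disk and $z_1=0$, then $\chi=z_2/z_3$. On the spaces of stable spheres, define $\chi$ in the same way with the distinguished point $z_0$ in place of $\bar z_1$. In both cases put
\[
\lambda=\frac1{2\pi}\,d\arg\chi\qquad\text{where }\chi\neq0,\infty .
\]
Let $D_2$ be the union of the divisors on which a sphere bubble carries $z_1$ and $z_2$ but not $z_3$ (nor $z_0$, in the case of spheres). Define $D_3$ by exchanging $z_2$ and $z_3$.

\begin{lm}\label{lm:angle}\leavevmode
\begin{enumerate}
\item\label{angle:res} The form $\lambda$ is closed and smooth away from $D_2\cup D_3$. For smooth $\xi$, the form $\lambda\wedge\xi$ is integrable, and in the case of spheres $(ev_0)_*(\lambda\wedge\xi)$ is smooth. Stokes' theorem holds for $\lambda\wedge\xi$, both for integrals and for $(ev_0)_*$, with
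\[
d\lambda=\delta_{D_2}-\delta_{D_3},
\]
where $\delta_D$ denotes the current of integration over $D$.
\item\label{angle:disk} Consider a face with a boundary node, with $z_1$ on the main part. If the bubble carries both $z_2$ and $z_3$, then $\lambda=0$ on this face. Otherwise, $\lambda$ is the angle form of the main part, with the node standing for $z_2$ or $z_3$ if that point lies on the bubble.
\item\label{angle:collapse} On a face where the boundary has collapsed, $\lambda$ is the angle form of the sphere.
\end{enumerate}
\end{lm}
\begin{proof}
The cross ratio on a nodal curve is computed by projecting the four points to a component on which at least three of their images are distinct. In \ref{angle:disk} we use the double of the disk containing $z_1$. If the bubble carries both $z_2$ and $z_3$, they have the same image and $\chi=1$. In \ref{angle:collapse}, the point $\bar z_1$ projects to $z_0$. This proves these two parts.

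We have $\chi=0$ exactly when a node separates $z_1,z_2$ from $z_3,\bar z_1$. A boundary node has $z_1$ and $\bar z_1$ on the same side, and a collapsed boundary has $z_1,z_2,z_3$ on the same side. So the node is interior, and $\chi^{-1}(0)=D_2$. In the plumbing coordinates near a point of $D_2$, the function $\chi$ is a nowhere vanishing smooth function times the product of the gluing parameters $\tau_j$ of the separating nodes. The same holds for $1/\chi$ near $D_3$, and in the case of spheres. Hence, locally,
\[
\lambda=\pm\frac1{2\pi}\sum_jd\arg\tau_j+\text{a smooth closed form},
\]
with the sign $+$ near $D_2$ and $-$ near $D_3$.

Pass to polar coordinates in the $\tau_j$, that is, to the real oriented blow-up along $D_2$ and $D_3$. This is a compact orbifold with corners to which $\lambda$ extends smoothly. Its new faces are circle bundles over the blown-up divisors, and $\xi$ is pulled back from their bases. Integration over these circles turns the new boundary terms into the stated residues, exactly as in the formula $d(d\arg\tau)=2\pi\delta_0$ on $\C$.

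Finally, each nodal stratum of a space of spheres is an iterated fiber product along the submersions $ev_0$ of its components. So $ev_0$ is a submersion on every stratum, and hence on every corner of the blow-up. Thus $(ev_0)_*(\lambda\wedge\xi)$ is smooth, and the fiberwise Stokes theorem \cite[Theorem 1]{ST4} applies.
\end{proof}

For $\eta$ a form on $X$, let $\langle\eta,x_2,x_3,\dots\rangle_\lambda$ be the correlator with $\lambda$ placed at the front of the integrand. When marked points are reordered, $\lambda$ stays attached to the same three points.

\subsection{The unit}
\begin{lm}\label{lm:unit}
Let $x,y$ be balanced and let $f$ be an even constant. View $\eps f$ as a function on $L$. Then
\[
\langle\eta,\eps f,y\rangle_\lambda=\eps f\langle\eta,y\rangle,\qquad
\langle\eta,x,\eps f\rangle_\lambda=-\eps f\langle\eta,x\rangle,\qquad
\langle\eta,x,y,\eps f\rangle_\lambda=0 .
\]
\end{lm}
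\begin{proof}
We may integrate over irreducible maps only, since their complement has measure zero. Move the boundary point carrying $\eps f$ to the last position and forget it. The map stays stable, because $z_1$ and at least one other point remain. The integrand is
\[
\lambda\wedge\xi\wedge\eps f=-\eps f\,\xi\wedge\lambda,
\]
where $\xi$ is pulled back from the base. This minus sign cancels the one in Proposition~\ref{prop:or}\ref{or:forget}. In the three cases the forgotten point is $z_2$, $z_3$, or neither. So the integral of $\frac1{2\pi}d\arg(z_2/z_3)$ over the fiber is $1$, $-1$, or $0$.
\end{proof}

\subsection{Structure equations}
For $\eta\in A^*(X;Q_W)$, set
\begin{gather*}
A_u\eta=\q_{\emptyset,2}(\eta,\pd_u\gamma),\qquad F_u(\eta)=\langle\eta,\pd_u\bb\rangle,\qquad G(\eta)=\langle\eta,\pd_u\bb,\pd_v\bb\rangle_\lambda,\\
h(\eta)=\sum_{\hat\beta,l}\frac{(-1)^{w_\s(\hat\beta)}T^{\varpi(\hat\beta)}}{l!}\,(ev_0)_*\big(\lambda\wedge ev_1^*\eta\wedge ev_2^*\pd_u\gamma\wedge ev_3^*\pd_v\gamma\wedge\gamma^l\big).
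\end{gather*}

\begin{prop}\label{prop:main}
For every $\eta\in A^*(X;Q_W)$,
\begin{align}
F_v(A_u\eta)-F_u(A_v\eta)+\pd_uc\cdot F_v(\eta)-\pd_vc\cdot F_u(\eta)&=G(d\eta)-(-1)^n\ii(h(\eta)),\label{eq:open}\\
A_vA_u\eta-A_uA_v\eta&=dh(\eta)+h(d\eta).\label{eq:closed}
\end{align}
\end{prop}
\begin{proof}
Apply \eqref{eq:stokes} to the integrands of $G(\eta)$,
\[
\lambda\wedge ev_1^*\eta\wedge ev_2^*\pd_u\bb\wedge ev_3^*\pd_v\bb\wedge\bigwedge_{j=4}^{m+3}ev_j^*\bb\qquad\text{on }\N_{m+3}(\beta),
\]
and sum with the weights $T^\beta/m!$. On each face with a boundary node, take the main part to be the one containing $z_1$. By Lemma~\ref{lm:angle}\ref{angle:disk},\ref{angle:collapse}, we can use Lemma~\ref{lm:face} on all faces. The copies of $\bb$ are distributed among the components as in the proof of Proposition~\ref{prop:plain}. The terms fall into seven groups.
\begin{enumerate}[label=(\arabic*)]
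\item \emph{$d$ falls on $\lambda$.} On $D_2$ the sphere bubble carries $\eta$, $\pd_u\gamma$ and copies of $\gamma$. By Proposition~\ref{prop:or}\ref{or:sphere} and \eqref{eq:fubini}, integrating it out leaves an interior point carrying $A_u\eta$. The same applies to $D_3$. So by Lemma~\ref{lm:angle}\ref{angle:res}, these terms give $\eps F_v(A_u\eta)-\eps F_u(A_v\eta)$.
\item \emph{$d$ falls on $\eta$.} These terms give $-\eps G(d\eta)$.
\item \emph{$d$ falls on a copy of $\bb$, or a disk bubble carries neither $z_2$ nor $z_3$.} By \eqref{eq:mc} and Lemma~\ref{lm:unit}, these terms give
\[
\langle\eta,\pd_u\bb,\pd_v\bb,\eps(db-\n)\rangle_\lambda=\langle\eta,\pd_u\bb,\pd_v\bb,\eps c\rangle_\lambda=0 .
\]
\item \emph{$d$ falls on $\pd_u\bb$, or a disk bubble carries $z_2$ but not $z_3$.} The bubble carries one $\pd_u\bb$ and copies of $\bb$. By \eqref{eq:dict}, such bubbles sum to $\pd_u\n$, and the node takes the place of $z_2$ in $\lambda$. By \eqref{eq:mc} and Lemma~\ref{lm:unit}, these terms give
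\[
\langle\eta,\eps\,\pd_u(db-\n),\pd_v\bb\rangle_\lambda=\langle\eta,\eps\,\pd_uc,\pd_v\bb\rangle_\lambda=\eps\,\pd_uc\cdot F_v(\eta).
\]
\item \emph{$d$ falls on $\pd_v\bb$, or a disk bubble carries $z_3$ but not $z_2$.} In the same way, these terms give $\langle\eta,\pd_u\bb,\eps\,\pd_vc\rangle_\lambda=-\eps\,\pd_vc\cdot F_u(\eta)$.
\item \emph{A disk bubble carries both $z_2$ and $z_3$.} Here $\lambda=0$.
\item \emph{The boundary collapses.} These faces give $(-1)^n\eps\,\ii(h(\eta))$.
\end{enumerate}
The sum of the seven groups is zero, which is \eqref{eq:open}.

For $h(\eta)$, the moduli spaces have no boundary and $\gamma$ is closed. So only groups (1) and (2) occur, and they give $dh(\eta)=A_vA_u\eta-A_uA_v\eta-h(d\eta)$.
\end{proof}

\section{Tensor potential and relative potential}

\subsection{Tensor potential}
\begin{lm}\label{lm:chain}
The element $\psi$ is a cocycle and $N$ is a chain map. If $[L]\ne0$, then $c\in Q_W$.
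\end{lm}
\begin{proof}
The operations $\q_{\emptyset,p}$ commute with $d$, because the spaces of spheres have no boundary. The remaining components of the equations $d_C\psi=0$ and $d_CN=Nd_C$ are the two identities of Proposition~\ref{prop:plain}. If $[L]\neq0$, choose a closed real $n$-form $\eta$ with $\ii(\eta)=1$. Then \eqref{eq:plain} gives $c=-\ii(\q_{\emptyset,1}(\eta))\in Q_W$.
\end{proof}

\subsection{Flatness relation}
\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Differentiating the definition of $N$ and using \eqref{eq:dict} gives
\begin{equation}\label{eq:Nu}
N_u(\eta,r)=\big(A_u\eta,\ (-1)^{n+1}F_u(\eta)-\pd_uc\cdot r\big).
\end{equation}
Hence $(N_uN_v-N_vN_u)(\eta,r)$ is equal to
\[
\Big(A_uA_v\eta-A_vA_u\eta,\ (-1)^n\big(F_v(A_u\eta)-F_u(A_v\eta)+\pd_uc\cdot F_v(\eta)-\pd_vc\cdot F_u(\eta)\big)\Big).
\]
By Proposition~\ref{prop:main}, this is
\[
\big(-dh(\eta)-h(d\eta),\ (-1)^nG(d\eta)-\ii(h(\eta))\big)=(d_CH+Hd_C)(\eta,r),
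\]
where $H(\eta,r)=(-h(\eta),(-1)^nG(\eta))$.
\end{proof}

\subsection{Relative potential}
Let $a:\Hh^*(X,L)\otimes Q_W\to H^*(C)$ be the map induced by $\eta\mapsto(\eta,0)$. Since $d_C(\zeta,0)=(d\zeta,1)$, we have $a(\Gamma_\diamond)=[(0,-1)]$.

\begin{lm}\label{lm:dpsi}
If $(\gamma,b)$ is separated, then $\pd_v\pd_w\Psi=N_v\,a(w)$ for all $w\in W$ and $v\in W\oplus S$.
\end{lm}
\begin{proof}
By \eqref{eq:dict}, integration by parts and \eqref{eq:mc},
\[
\pd_w\q_{-1,0}=\langle\pd_w\gamma\rangle+\int_L\pd_wb\wedge(\n-db)=\langle\pd_w\gamma\rangle-c\,\pd_w\!\int_Lb=\langle\pd_w\gamma\rangle .
\]
Also $\pd_w\q_{\emptyset,0}=\q_{\emptyset,1}(\pd_w\gamma)$. So $\pd_w\psi=N(\pd_w\gamma,0)$, that is, $\pd_w\Psi=Na(w)$. Now apply $\pd_v$, which annihilates the constant class $a(w)$.
\end{proof}

\section{Relative quantum cohomology and open WDVV}\label{sec:owdvv}
In this section we assume \ref{A1} and \ref{A2}.

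\subsection{Preliminaries}
\begin{lm}\label{lm:decomp}
For $w\in W$ and $v\in W\oplus S$, there is a representative $r\in R_W$ of $\pd_v\pd_w\Ob$ such that
\[
N_v\,a(w)=[(0,-r)]+\sum_{l\in I_U,\,m\in I_{W'}}\rho^*\pd_{\bar v}\pd_{\bar w}\pd_l\Phi\cdot g^{lm}\cdot a(\Gamma_m).
\]
\end{lm}
\begin{proof}
The first component of $N_v(\pd_w\gamma,0)$ is $\eta=\q_{\emptyset,2}(\pd_w\gamma,\pd_v\gamma)$. Its class in $H^*(X;Q_W)$ depends only on the classes there of $\gamma$, $\pd_v\gamma$ and $\pd_w\gamma$, which are $\rho^*[\gamma_U]$, $\bar v$ and $\bar w$. So this class is $\rho^*(\bar v\star_U\bar w)$. By \ref{A1} it lies in $U\otimes Q_W$, and by \eqref{eq:phi3} it equals
\begin{equation}\label{eq:first}
\sum_{l,m\in I_U}\rho^*\pd_{\bar v}\pd_{\bar w}\pd_l\Phi\cdot g^{lm}\cdot\Delta_m .
\end{equation}
Since $W=\rho^{-1}(U)$, the class of $\eta$ in $\Hh^*(X,L)\otimes Q_W$ lies in $(W'\oplus\R\Gamma_\diamond)\otimes Q_W$. As $a(\Gamma_\diamond)=[(0,-1)]$, it follows that
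\[
N_v\,a(w)=[(0,-r)]+\sum_{m\in I_{W'}}r^ma(\Gamma_m)
\]
for some $r\in R_W$ and $r^m\in Q_W$. Comparing first components with \eqref{eq:first} determines the $r^m$. The map $P$ annihilates $a(\Gamma_m)$ and commutes with derivatives. So by Lemma~\ref{lm:dpsi}, the class of $r$ in $\Coker\ii$ is $P\pd_v\pd_w\Psi=\pd_v\pd_w\Ob$.
\end{proof}

\subsection{Relative quantum product}
\begin{proof}[Proof of Corollary~\ref{cor:assoc}]
After setting the $s_j$ to zero and extending scalars, $a$ is an isomorphism and $[(0,-r)]=r\,a(\Gamma_\diamond)$. So Lemma~\ref{lm:decomp} shows that $W\otimes\widehat Q_W$ is closed under the bilinear product $\bullet$. By Lemma~\ref{lm:dpsi}, the product is commutative. With Theorem~\ref{thm:flat}, this gives
\[
(u\bullet v)\bullet w=w\bullet(u\bullet v)=u\bullet(w\bullet v)=u\bullet(v\bullet w).\qedhere
\]
\end{proof}

\subsection{Open WDVV}
\begin{proof}[Proof of Theorem~\ref{thm:owdvv}]
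By \eqref{eq:Nu} we have $PN_u[(0,-r)]=-\pd_uc\cdot r$, and by Lemma~\ref{lm:dpsi} we have $PN_u\,a(\Gamma_m)=\pd_u\pd_m\Ob$. Applying $PN_u$ to Lemma~\ref{lm:decomp} therefore gives
\begin{equation}\label{eq:last}
PN_uN_v\,a(w)=\sum_{l\in I_U,\,m\in I_{W'}}\rho^*\pd_{\bar v}\pd_{\bar w}\pd_l\Phi\cdot g^{lm}\cdot\pd_u\pd_m\Ob-\pd_uc\cdot\pd_v\pd_w\Ob .
\end{equation}
In a non-zero summand, both outer factors have the parity of $\Delta_l$. Exchanging them gives a sign $(-1)^{|\Delta_l|}$, which cancels against $g^{lm}=(-1)^{|\Delta_l|}g^{ml}$. So \eqref{eq:last} is the left-hand side of \eqref{eq:owdvv}. With $u$ and $v$ interchanged, \eqref{eq:last} is the right-hand side of \eqref{eq:owdvv}. The two are equal by Theorem~\ref{thm:flat}.
\end{proof}

\end{document}
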